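\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fq}{\mathfrak q}
\newcommand{\e}{\mathbf e}
\newcommand{\vr}{\mathbf r}
\newcommand{\vY}{\mathbf Y}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\blambda}{{\bm\lambda}}
\newcommand{\brho}{{\bm\rho}}
\newcommand{\btheta}{{\bm\vartheta}}
\newcommand{\Nm}{\operatorname{Nm}}
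\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Polynomials in Stoneham numbers]{On the normality of polynomials in Stoneham numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The numbers $\alpha_{b,c}=\sum_{k\ge1}c^{-k}b^{-c^k}$, with coprime $b$ and $c$, are normal to base $b$ by results of R.~Stoneham (1973) and of D.~H.~Bailey and R.~E.~Crandall (2002). Numbers which stay normal under nonlinear maps have been produced by V.~Becher and M.~G.~Madritsch (2021) and by C.~Manai (2025), in both cases through a search procedure rather than a formula. We show that for $c\ge3$ every nonconstant rational polynomial in $\alpha_{b,c}$ is normal to base $b$, with an explicit power saving in the discrepancy. We also treat polynomials in several Stoneham numbers. This gives an explicit ring of infinite transcendence degree in which every irrational element is normal.
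\end{abstract}

\keywords{Normal numbers, Stoneham numbers, exponential sums, prime powers, $S$-units}
\subjclass[2020]{11K16, 11K38, 11L07, 11J87}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Normal numbers and nonlinear maps}

Let $b\ge2$ be an integer. For a real number $\xi$ and an integer $N\ge1$ we define the {\it discrepancy\/}
\[
D_b(\xi,N)=\sup_{\cI\subseteq[0,1)}\left|\frac{\#\{0\le n<N:~\{b^n\xi\}\in\cI\}}{N}-|\cI|\right|,
\]
where $\cI$ runs through intervals and $\{x\}$ is the fractional part of $x$. The number $\xi$ is {\it normal to base $b$\/} if $D_b(\xi,N)\to0$ as $N\to\infty$. Equivalently, for each $s$, every string of $s$ digits occurs in the $b$-ary expansion of $\xi$ with frequency $b^{-s}$. A general account of the subject is given in~\cite{Bug}.

By a theorem of Wall~\cite{Wall}, normality is preserved by nonconstant affine maps with rational coefficients. Multiplication of irrational numbers is much less well behaved, as the examples of Bergelson and Downarowicz~\cite{BeDo} illustrate. For almost all $\xi$, every value $P(\xi)$ with a nonconstant $P\in\Q[X]$ is normal, but it is difficult to point to an individual $\xi$ with this property.

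Becher and Madritsch~\cite{BeMa}, answering a question of Mend\`es France, have given an algorithm which computes a number $\xi$ such that $\xi$ and $1/\xi$ are both normal. Manai~\cite{Man} has done the same for all polynomial values $P(\xi)$, and observes that until then no concrete $\xi$ had been known with both $\xi$ and $\xi^2$ normal. These two constructions work in all bases at once. On the other hand, they locate $\xi$ by successively avoiding bad intervals, and the algorithms of~\cite{Man} need at least exponential time. Thus they give no information on the classical normal numbers. We are not aware of any published solution to the following:

\begin{prob}\label{prob:one}
Find a number $\xi$, given by a closed formula, such that $P(\xi)$ is normal to base $b$ for every nonconstant $P\in\Q[X]$.
\end{prob}

One can also ask for the same property for sums and products of different numbers.

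\begin{prob}\label{prob:many}
Find an infinite sequence $\xi_1,\xi_2,\ldots$ of such numbers for which $P(\xi_1,\ldots,\xi_m)$ is normal to base $b$ for every $m$ and every nonconstant $P\in\Q[X_1,\ldots,X_m]$.
\end{prob}

We show that one of the classical families solves both problems.

\subsection{Stoneham numbers and the discrepancy bounds}

For coprime integers $b,c\ge2$ we put
\[
\alpha_{b,c}=\sum_{k=1}^\infty\frac1{c^kb^{c^k}}.
\]
Stoneham~\cite{Ston} has proved that $\alpha_{b,c}$ is normal to base $b$ when $c$ is an odd prime and $b$ is a primitive root modulo $c^2$. Bailey and Crandall~\cite{BaCr} have extended this to all coprime pairs, by means of the exponential sums of Korobov~\cite{Kor}. The choice of the base matters: for instance, $\alpha_{2,3}$ is not normal to base $6$, see~\cite{BaBo}.

Let
\begin{equation}\label{eq:delta}
\delta_{c,d}=\begin{cases}
\dfrac1{8d^2},&\text{if $c$ is a prime power},\\[3mm]
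\dfrac1{8d^2+cd},&\text{otherwise}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:one}
Let $b\ge2$ and $c\ge3$ be coprime integers and let $P\in\Q[X]$ be of degree $d\ge1$. Then $P(\alpha_{b,c})$ is normal to base $b$, and
\[
D_b\left(P(\alpha_{b,c}),N\right)\le N^{-\delta_{c,d}+o(1)}
\]
as $N\to\infty$.
\end{theorem}

For example, $\alpha_{2,3}^2$ is normal to base $2$, with discrepancy at most $N^{-1/32+o(1)}$. By the Weyl criterion, Theorem~\ref{thm:one} also shows that for every $d$ the vectors $b^n(\alpha_{b,c},\alpha_{b,c}^2,\ldots,\alpha_{b,c}^d)$ are uniformly distributed modulo $\Z^d$. In other words, the digit sequences of the powers of $\alpha_{b,c}$ are statistically independent.

\begin{theorem}\label{thm:many}
Let $b\ge2$ and let $p$ be an odd prime with $p\nmid b$. Let $c_1,\ldots,c_m$ be multiplicatively independent positive integers with
\begin{equation}\label{eq:cong}
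c_i\equiv p\pmod{p(p-1)},\qquad\gcd(b,c_i)=1,\qquad i=1,\ldots,m.
\end{equation}
Then for every nonconstant $P\in\Q[X_1,\ldots,X_m]$ there is $\delta_0>0$ such that
\[
D_b\left(P(\alpha_{b,c_1},\ldots,\alpha_{b,c_m}),N\right)\le N^{-\delta_0+o(1)}
\]
as $N\to\infty$. In particular, $P(\alpha_{b,c_1},\ldots,\alpha_{b,c_m})$ is normal to base $b$.
\end{theorem}

The numbers $c=p\ell$, where $\ell$ runs through the primes with $\ell\equiv1\pmod{p-1}$ and $\ell\nmid bp$, are multiplicatively independent and satisfy~\eqref{eq:cong}. Hence Theorem~\ref{thm:many} solves Problem~\ref{prob:many} in every base. For $b=2$ and $p=3$ it gives the following.

\begin{cor}\label{cor:ring}
Every irrational element of the ring
\[
\Q[\alpha_{2,3},\alpha_{2,15},\alpha_{2,21},\alpha_{2,33},\ldots],
\]
generated by $\alpha_{2,3}$ and the numbers $\alpha_{2,3\ell}$ with prime $\ell\ge5$, is normal to base $2$.
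\end{cor}

Since a normal number is nonzero, Theorem~\ref{thm:many} also implies that these generators are algebraically independent. Such statements are traditionally obtained by the method of Mahler, see~\cite{Nish}, and we claim no novelty for this consequence.

Our argument starts by expanding the polynomial and cutting the resulting series at one of its gaps, as is customary for lacunary series, see, for example,~\cite{BBCP}. On most of a long range of positions, the digits are then those of a rational number whose denominator has a fixed set of prime divisors. For such denominators, the method of Postnikov~\cite{Post} and Korobov~\cite{Kor} turns exponential sums with $b^n$ into Weyl sums.

The main difficulty is that this rational number is a sum of many fractions, whose denominators may cancel. To exclude this, we approximate it $p$-adically, for $p\mid c$, by an algebraic number of small height. We then show that this algebraic number is nonzero by looking at an auxiliary prime which does not divide $c$. For several variables we use, in addition, a theorem of Evertse~\cite{Ev}, which makes Theorem~\ref{thm:many} ineffective.

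\begin{rem}
Cancellation does occur, and the multiplicative independence in Theorem~\ref{thm:many} cannot be omitted. Indeed,
\[
\alpha_{2,3}-4\alpha_{2,9}=\sum_{j=1}^\infty\frac{2^{2\cdot3^{2j-1}}-1}{3^{2j-1}}\,2^{-9^j},
\]
and the fractions on the right are positive integers. The terms with $j>J$ add up to less than $2^{-3\cdot9^J}$. Hence for each $J\ge1$ the binary digits in the positions $9^J+1,\ldots,3\cdot9^J$ all vanish, and this number is not normal to base $2$.
\end{rem}

\begin{rem}
Our method does not cover $c=2$ in Theorem~\ref{thm:one}, where there is no auxiliary prime. Neither does it cover products such as $\alpha_{2,3}\alpha_{2,5}$, where the parameters $c_i$ have no common prime divisor.
\end{rem}

\subsection{Notation}

We write $X=O(Y)$, $X\ll Y$ or $Y\gg X$ if $|X|\le CY$ for a constant $C>0$, and $X\asymp Y$ if $X\ll Y\ll X$. The constants may depend on $b$, $c_1,\ldots,c_m$, $P$ and on the parameters which are declared fixed, but never on $N$ or on the index $t$ introduced below.

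We put $\e(x)=\exp(2\pi ix)$. For a prime $p$, we denote by $\Q_p$ and $\Z_p$ the $p$-adic numbers and the $p$-adic integers, by $\nu_p$ the $p$-adic order, and we set $|x|_p=p^{-\nu_p(x)}$.

For a number field $\K$, we use $\Nm$ for the norm from $\K$ to $\Q$ and $\nu_\fq$ for the order at a prime ideal $\fq$. The absolute value $\|\cdot\|_v$ at a place $v$ is normalised so that on $\Q$ it is the usual one raised to the local degree. Then the product formula holds, and for every nonzero algebraic integer $x\in\K$ and every finite place $v$ we have
\begin{equation}\label{eq:Liouville}
|\Nm x|^{-1}\le\|x\|_v\le1.
\end{equation}

\section{Rational approximations and their denominators}

\subsection{Preliminaries}\label{sec:prelim}

We treat the two theorems together, with $m=1$ and $c_1=c$ in the case of Theorem~\ref{thm:one}. Write
\[
P=\sum_{\bmu\in\cM}a_\bmu X_1^{\mu_1}\cdots X_m^{\mu_m},\qquad\xi=P(\alpha_{b,c_1},\ldots,\alpha_{b,c_m}),
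\]
where all $a_\bmu$ are nonzero. Let $d\ge1$ be the total degree of $P$ and let $A$ be a common denominator of its coefficients.

We fix a parameter $0<\delta<1/2$ and assume that $N$ is sufficiently large. Put
\[
J_i=\left\lfloor\frac{(1-\delta)\log N}{\log c_i}\right\rfloor,\qquad K_i=\left\lfloor\frac{\log N}{\log c_i}\right\rfloor,\qquad Q=\prod_{i=1}^mc_i^{dK_i},
\]
so that
\begin{equation}\label{eq:sizes}
c_i^{J_i}\le N^{1-\delta},\qquad c_i^{K_i-J_i}\asymp N^\delta,\qquad Q\le N^{dm}.
\end{equation}
We have $\alpha_{b,c_i}=r_i+f_i(1/b)$, where
\[
r_i=\sum_{k=1}^{J_i}c_i^{-k}b^{-c_i^k}\qquad\text{and}\qquad f_i(z)=\sum_{k>J_i}c_i^{-k}z^{c_i^k}.
\]

Let $\cT$ be the set of sums of at most $d$ not necessarily distinct numbers $c_i^k$ with $k>J_i$, including the empty sum $0$. For $t\in\cT$ we denote by $t^+$ the next element of $\cT$. The set $\cT_N=\cT\cap[0,N]$ satisfies
\begin{equation}\label{eq:TN}
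\#\cT_N\ll(\log N)^d.
\end{equation}

For $t\in\cT_N$ and $\bmu\in\cM$, let $U_{\bmu,t}(\vY;z)$ be the polynomial in $\vY=(Y_1,\ldots,Y_m)$ and $z$ obtained from
\[
\prod_{i=1}^m\left(Y_i+f_i(z)\right)^{\mu_i}
\]
by deleting all terms of degree greater than $t$ in $z$. Since $t\le N$, it is a sum of products, each of which has, for every $i$, exactly $\mu_i$ factors from the list
\begin{equation}\label{eq:list}
Y_i,\qquad c_i^{-k}z^{c_i^k}\quad(J_i<k\le K_i).
\end{equation}
With $\vr=(r_1,\ldots,r_m)$, we define the rational numbers
\[
T_t=\sum_{\bmu\in\cM}a_\bmu U_{\bmu,t}(\vr;1/b),\qquad t\in\cT_N.
\]
Let $q_t$ be the largest divisor of the denominator of $T_t$ which is coprime to $b$. We see from~\eqref{eq:list} that
\begin{equation}\label{eq:q upper}
q_t\mid AQ.
\end{equation}

Finally, we set $\Delta=(d+1)N^{1-\delta}$ and introduce the disjoint, possibly empty, intervals
\[
\cI_t=\{0\le n<N:~t+\Delta\le n\le t^+-\Delta\},\qquad t\in\cT_N.
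\]

\begin{lem}\label{lem:approx}
All but $O\left(N^{1-\delta}(\log N)^d\right)$ of the integers $0\le n<N$ belong to one of the intervals $\cI_t$. For $n\in\cI_t$, the denominator of $b^nT_t$ is $q_t$, and
\[
b^n\xi=b^nT_t+O\left(b^{-\Delta}\right).
\]
\end{lem}

\begin{proof}
The first claim follows from~\eqref{eq:TN}.

By~\eqref{eq:sizes}, each product in $U_{\bmu,t}(\vr;1/b)$ becomes an integer after multiplication by $Qb^j$, for any integer $j\ge t+dN^{1-\delta}$. For $n\ge t+\Delta$ and large $N$, the remaining power of $b$ also removes from $A$ all primes dividing $b$. Thus the denominator of $b^nT_t$ is coprime to $b$, and so it equals $q_t$.

All exponents in the power series $P(r_1+f_1(z),\ldots,r_m+f_m(z))$ lie in $\cT$. Since $r_i+f_i(1)\le1$, the absolute values of its coefficients have a bounded sum. Its value at $z=1/b$ is $\xi$, while its terms of degree at most $t$ contribute $T_t$. Therefore $\xi-T_t\ll b^{-t^+}$, which gives the last claim.
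\end{proof}

Our aim is now a lower bound on $q_t$.

\subsection{Passing to roots of unity}\label{sec:roots}

For every prime $\ell$ we define the vector $\btheta_\ell=(\vartheta_{\ell,1},\ldots,\vartheta_{\ell,m})$ by
\[
\vartheta_{\ell,i}=\frac{\nu_\ell(c_i)\log\ell}{\log c_i},
\]
so that
\begin{equation}\label{eq:theta}
\left|c_i^{-K_i}\right|_\ell\asymp N^{\vartheta_{\ell,i}}.
\end{equation}

Let $p$ be any prime divisor of $c$ in the case of Theorem~\ref{thm:one}, and the given prime in the case of Theorem~\ref{thm:many}. In both cases $p$ divides every $c_i$ and does not divide $b$. In particular,
\[
\vartheta_*=\min_{1\le i\le m}\vartheta_{p,i}>0.
\]
Let $\omega\in\Z_p$ be the root of unity with $\omega^{p-1}=1$ and $b\omega\equiv1\pmod p$. Then $\K=\Q(\omega)$ is a number field of degree at most $p-1$. It is contained in $\Q_p$, so $|\cdot|_p$ is one of its normalised absolute values.

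For each $i$, the sequence $\omega^{c_i^k}$, $k=1,2,\ldots$, is eventually periodic. Let $\tau_i$ be its least period, and let $\omega_{i,k}$, $k\in\Z$, be the periodic sequence which agrees with it for large $k$. We put $\brho=(\rho_1,\ldots,\rho_m)$, where
\begin{equation}\label{eq:rho}
\rho_i=\sum_{k=-\infty}^{J_i}c_i^{-k}\omega_{i,k}=\frac{c_i^{-J_i}}{1-c_i^{\tau_i}}\sum_{j=0}^{\tau_i-1}c_i^j\,\omega_{i,J_i-j}\in\K,
\end{equation}
and the series is summed in $\Q_p$. Finally, let
\[
S_{\bmu,t}=U_{\bmu,t}(\brho;\omega)\in\K.
\]

\begin{lem}\label{lem:padic}
For $\bmu\in\cM$ and $t\in\cT_N$ we have
\[
|S_{\bmu,t}|_p\ll N^{\btheta_p\cdot\bmu}\qquad\text{and}\qquad\left|U_{\bmu,t}(\vr;1/b)-S_{\bmu,t}\right|_p\ll N^{\btheta_p\cdot\bmu-\vartheta_*}.
\]
\end{lem}

\begin{proof}
If $u\in1+p\Z_p$, then $u^{p^j}\in1+p^{j+1}\Z_p$ for all $j\ge0$. Taking $u=(b\omega)^{-1}$, we obtain
\begin{equation}\label{eq:term}
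c_i^{-k}b^{-c_i^k}-c_i^{-k}\omega^{c_i^k}\in\Z_p,\qquad k\ge1.
\end{equation}
The terms with $k\le0$ in~\eqref{eq:rho} lie in $\Z_p$, and $\omega_{i,k}=\omega^{c_i^k}$ for all $k\ge1$ outside a fixed finite set. Hence~\eqref{eq:term} also implies $|r_i-\rho_i|_p\ll1$.

Now consider any factor from the list~\eqref{eq:list}. By~\eqref{eq:theta}, its values at $(\vr;1/b)$ and at $(\brho;\omega)$ both have $p$-adic absolute value $O(N^{\vartheta_{p,i}})$. By the above, their difference has $p$-adic absolute value $O(1)$. Replacing the factors of each product one at a time and using the ultrametric inequality, we get both bounds.
\end{proof}

\subsection{Nonvanishing}

We clear the denominators of $S_{\bmu,t}$ by setting
\begin{equation}\label{eq:Lambda}
\Lambda_{\bmu,t}=WS_{\bmu,t}\prod_{i=1}^mc_i^{\mu_iK_i},\qquad\text{where}\quad W=\prod_{i=1}^m\left(c_i^{\tau_i}-1\right)^d.
\end{equation}
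Note that $W$ does not depend on $N$. The next statement is the central step of our argument.

\begin{lem}\label{lem:nonzero}
For $\bmu\in\cM$ and $t\in\cT_N$, the number $\Lambda_{\bmu,t}$ is a nonzero algebraic integer, and all its complex conjugates are $O(N^{d\delta})$.
\end{lem}

\begin{proof}
By~\eqref{eq:rho}, the value at $(\brho;\omega)$ of each factor from~\eqref{eq:list} becomes an algebraic integer after multiplication by $(c_i^{\tau_i}-1)c_i^{K_i}$. Hence $\Lambda_{\bmu,t}$ is an algebraic integer. For every embedding $\sigma:\K\to\mathbb C$ we also see from~\eqref{eq:rho} that
\begin{equation}\label{eq:conj}
\left|\sigma\left(c_i^{J_i}\rho_i\right)\right|\le\frac1{c_i-1}\le\frac12.
\end{equation}
Therefore, by~\eqref{eq:sizes},
\[
|\sigma(\Lambda_{\bmu,t})|\le W\prod_{i=1}^m\left(\sum_{k=J_i}^{K_i}c_i^{K_i-k}\right)^{\mu_i}\ll N^{d\delta}.
\]

It remains to show that $S_{\bmu,t}\ne0$. We claim that there is a prime ideal $\fq$ of $\K$ with
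\begin{equation}\label{eq:aux}
\fq\nmid c_1\cdots c_m\qquad\text{and}\qquad\nu_\fq(\rho_i)<0,\quad i=1,\ldots,m.
\end{equation}

In the case of Theorem~\ref{thm:one}, put $\gamma=c^{J_1}\rho_1$. By~\eqref{eq:rho} we have $\gamma\equiv\omega_{1,J_1}\pmod{p\Z_p}$, so $\gamma\ne0$. Then~\eqref{eq:conj} gives $0<|\Nm\gamma|<1$. Thus $\gamma$ is not an algebraic integer, and $\nu_\fq(\gamma)<0$ for some $\fq$. Since $(c^{\tau_1}-1)\gamma$ is an algebraic integer, $\fq$ divides $c^{\tau_1}-1$ and hence does not divide $c$. This gives~\eqref{eq:aux}.

In the case of Theorem~\ref{thm:many}, we have $c_i\equiv1\pmod{p-1}$. Hence every $c_i$ is odd, $\omega_{i,k}=\omega$ for all $k$, and
\[
\rho_i=\frac{\omega c_i^{-J_i}}{1-c_i}.
\]
So~\eqref{eq:aux} holds for any $\fq$ dividing $2$.

Now $U_{\bmu,t}(\vY;\omega)$ is the sum of the monomial $Y_1^{\mu_1}\cdots Y_m^{\mu_m}$, which is never deleted, and a linear combination of its proper divisors with $\fq$-integral coefficients. By~\eqref{eq:aux}, at $\vY=\brho$ this monomial has strictly smaller order at $\fq$ than every other term. Therefore $S_{\bmu,t}\ne0$.
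\end{proof}

Since $|W|_p\le1$, we derive from~\eqref{eq:theta} and~\eqref{eq:Lambda} that
\begin{equation}\label{eq:S lower}
|S_{\bmu,t}|_p\gg N^{\btheta_p\cdot\bmu}\,|\Lambda_{\bmu,t}|_p.
\end{equation}

\section{Exponential sums and discrepancy}

\subsection{Weyl sums}

The following bound is the classical inequality of Weyl for $j=2$. For $j\ge3$ it is~\cite[Theorem~5]{Bour}, a consequence of the work of Bourgain, Demeter and Guth~\cite{BDG} on the Vinogradov mean value theorem.

\begin{lem}\label{lem:Weyl}
Fix $j\ge2$ and $\varepsilon>0$. Let $G\in\R[Y]$ be of degree at most $j$, and suppose that its coefficient at $Y^j$ is rational, with denominator $R$ in lowest terms. Then for every integer $M\ge1$,
\[
\sum_{y=0}^{M-1}\e(G(y))\ll M^{1+\varepsilon}\left(\frac1R+\frac1M+\frac R{M^j}\right)^{1/(j(j-1))}.
\]
\end{lem}

\subsection{Sums with exponential functions}

Bounds of the next type go back to Korobov~\cite{Kor}; see~\cite{Shp} for linear recurrence sequences and~\cite{Van} for more recent work. We include a short proof of the form which we need.

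\begin{lem}\label{lem:exp}
Fix an integer $s\ge3$ and a finite set $\cP$ of primes not dividing $b$. Let $q\ll N^{s/2}$ be a positive integer with all prime divisors in $\cP$. Then, uniformly over integers $a$ with $\gcd(a,q)=1$ and $1\le V\le N$,
\[
\left|\sum_{n=0}^{V-1}\e(ab^n/q)\right|\le N^{1+o(1)}q^{-1/(s(s-1)(s-2))}.
\]
\end{lem}

\begin{proof}
Fix $L_0\ge1$ with $b^{L_0}\equiv1\pmod{\ell^2}$ for all $\ell\in\cP$, and put
\[
L=L_0\prod_{\ell\in\cP}\ell^{\lceil\nu_\ell(q)/s\rceil},\qquad B=b^L-1.
\]
Then $L\asymp q^{1/s}\ll N^{1/2}$. By the usual formula for lifting the exponent,
\[
\nu_\ell(B)=\nu_\ell\left(b^{L_0}-1\right)+\lceil\nu_\ell(q)/s\rceil,\qquad\ell\in\cP.
\]
It follows that
\begin{equation}\label{eq:B}
q\mid B^s\qquad\text{and}\qquad\frac q{\gcd(q,B^{s-1})}\asymp q^{1/s}\asymp L.
\end{equation}

Write $n=x+Ly$ with $0\le x<L$. By the binomial theorem and~\eqref{eq:B},
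\[
\frac{ab^{x+Ly}}q\equiv\frac{ab^x}q\sum_{j=0}^{s-1}\binom yjB^j\pmod1.
\]
The right-hand side is a polynomial in $y$ whose coefficient at $y^{s-1}$ is $ab^xB^{s-1}/((s-1)!\,q)$. By~\eqref{eq:B}, the denominator of this coefficient is $\asymp L$.

For each $x$, the variable $y$ takes $M_x\ll N/L$ consecutive values. Put $\psi=1/((s-1)(s-2))$. By Lemma~\ref{lem:Weyl}, each nonempty sum over $y$ is at most
\[
N^{o(1)}\left(M_xL^{-\psi}+M_x^{1-\psi}+M_x^{1-(s-1)\psi}L^\psi\right)
\]
in absolute value. All exponents of $M_x$ are nonnegative, so we may replace $M_x$ with $N/L$. As $N/L\gg L$ and $s-1\ge2$, the first term then dominates. Summing over $x$, we obtain the bound $N^{1+o(1)}L^{-\psi}$, as required.
\end{proof}

\subsection{Bounding the discrepancy via $q_t$}

We return to the setting of Section~\ref{sec:prelim}.

\begin{lem}\label{lem:discr}
Suppose that $q_t\gg N^\eta$ for some fixed $\eta>\delta$ and all $t\in\cT_N$. Then, with $s=\max\{3,2dm\}$,
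\[
D_b(\xi,N)\le N^{-\delta+o(1)}+N^{-(\eta-\delta)/(s(s-1)(s-2))+o(1)}.
\]
\end{lem}

\begin{proof}
Let $H=\lfloor N^\delta\rfloor$. By the Erd\H os--Tur\'an inequality, see~\cite[Chapter~2, Theorem~2.5]{KN},
\begin{equation}\label{eq:ET}
D_b(\xi,N)\ll\frac1H+\frac1N\sum_{h=1}^H\frac1h\left|\sum_{n=0}^{N-1}\e(hb^n\xi)\right|.
\end{equation}
For $1\le h\le H$, Lemma~\ref{lem:approx} gives
\[
\sum_{n=0}^{N-1}\e(hb^n\xi)=\sum_{t\in\cT_N}\sum_{n\in\cI_t}\e(hb^nT_t)+O\left(N^{1-\delta}(\log N)^d\right).
\]
If $\cI_t$ is nonempty, let $n_0$ be its least element and write $hb^{n_0}T_t=a/q$ in lowest terms. By Lemma~\ref{lem:approx} we have $q\mid q_t$ and $q\ge q_t/h\gg N^{\eta-\delta}$. By~\eqref{eq:sizes} and~\eqref{eq:q upper}, we also have $q\ll N^{dm}\le N^{s/2}$, and the prime divisors of $q$ lie in a fixed finite set of primes not dividing $b$. Hence Lemma~\ref{lem:exp} yields
\[
\left|\sum_{n\in\cI_t}\e(hb^nT_t)\right|\le N^{1-(\eta-\delta)/(s(s-1)(s-2))+o(1)}.
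\]
Together with~\eqref{eq:TN} and~\eqref{eq:ET}, this proves the result.
\end{proof}

\section{Proof of Theorem~\ref{thm:one}}

\subsection{Bounding $q_t$ from below}

Here $m=1$, so $\bmu$ is an integer between $0$ and $d$, and we write $\vartheta_p$ for $\vartheta_{p,1}$. We take $\delta=\delta_{c,d}$ as in~\eqref{eq:delta}.

Let $p$ be a prime divisor of $c$. Put $g_p=1$ if $c$ is a power of $p$, and $g_p=p-1$ otherwise. We claim that
\begin{equation}\label{eq:Lambda p}
|\Lambda_{d,t}|_p\gg N^{-dg_p\delta}.
\end{equation}
With $g_p=p-1$, this follows from~\eqref{eq:Liouville} and Lemma~\ref{lem:nonzero}. If $c$ is a power of $p$, then $\omega^c=\omega$, so the value at $(\brho;\omega)$ of each factor from~\eqref{eq:list} is a rational multiple of $\omega$. By Lemma~\ref{lem:nonzero}, the number $\omega^{-d}\Lambda_{d,t}$ is then a nonzero rational integer of size $O(N^{d\delta})$, and~\eqref{eq:Lambda p} follows again.

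From~\eqref{eq:S lower}, \eqref{eq:Lambda p} and Lemma~\ref{lem:padic} we now obtain
\begin{equation}\label{eq:main error}
|S_{d,t}|_p\gg N^{d\vartheta_p-dg_p\delta}\qquad\text{and}\qquad|T_t-a_dS_{d,t}|_p\ll N^{(d-1)\vartheta_p}.
\end{equation}

Next, we check that $dg_p\delta<\vartheta_p$. If $c$ is a prime power, this reads $1/(8d)<1$. Otherwise, since $(x-1)/\log x$ is increasing for $x>1$, we have
\[
dg_p\delta<\frac{p-1}c<\frac{\log p}{\log c}\le\vartheta_p.
\]
Hence for large $N$ the bounds~\eqref{eq:main error} imply
\[
|T_t|_p\gg N^{d\vartheta_p-dg_p\delta}.
\]
Multiplying over all $p\mid c$ and using $\sum_{p\mid c}\vartheta_p=1$, we arrive at
\begin{equation}\label{eq:q lower}
q_t\ge\prod_{p\mid c}|T_t|_p\gg N^{d-\kappa d\delta},\qquad\text{where}\quad\kappa=\sum_{p\mid c}g_p.
\end{equation}
Note that $\kappa=1$ if $c$ is a prime power, and that always $\kappa\le c$.

\subsection{Concluding the proof}

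Let $s=\max\{3,2d\}$. Then
\[
s(s-1)(s-2)+d+1\le8d^3,
\]
as the left-hand side equals $8$ for $d=1$ and $8d^3-12d^2+5d+1$ for $d\ge2$. In both cases of~\eqref{eq:delta} it follows that
\[
\delta\left(s(s-1)(s-2)+\kappa d+1\right)\le d.
\]
Thus $\eta=d-\kappa d\delta$ satisfies $\eta-\delta\ge s(s-1)(s-2)\delta$. By~\eqref{eq:q lower} and Lemma~\ref{lem:discr}, we get $D_b(\xi,N)\le N^{-\delta+o(1)}$, which completes the proof.

\section{Proof of Theorem~\ref{thm:many}}

\subsection{Sums of almost $S$-units}

With several variables, different monomials of $P$ may have the same $p$-adic size, and we have to exclude cancellation between them. We use the following special case of a result of Evertse~\cite[Theorem~2]{Ev}, which rests on the Subspace Theorem.

\begin{lem}\label{lem:Evertse}
Fix a number field $\K$, a finite set $\cS$ of its places containing all archimedean ones, an integer $j\ge1$ and $\varepsilon>0$. Let $x_1,\ldots,x_j\in\K$ be algebraic integers such that no nonempty subsum of $x_1+\ldots+x_j$, including the whole sum, vanishes. Let $X$ be the largest modulus of their complex conjugates. Then for every $w\in\cS$,
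\[
\|x_1+\ldots+x_j\|_w\prod_{i=1}^j\prod_{v\in\cS}\|x_i\|_v\gg X^{-\varepsilon}\max_{1\le i\le j}\|x_i\|_w.
\]
\end{lem}

\subsection{Choice of parameters}

Let $\K$ be as in Section~\ref{sec:roots} and let $g=[\K:\Q]$. Put
\[
\Theta=\max_{\bmu\in\cM}\btheta_p\cdot\bmu\qquad\text{and}\qquad\cM_0=\{\bmu\in\cM:~\btheta_p\cdot\bmu=\Theta\}.
\]
Since $P$ is nonconstant, $\Theta\ge\vartheta_*$.

As $c_1,\ldots,c_m$ are multiplicatively independent, the integer matrix $(\nu_\ell(c_i))$, with $\ell$ running through the prime divisors of $c_1\cdots c_m$, has rank $m$. Scaling its rows and columns, we see that the corresponding vectors $\btheta_\ell$ span $\R^m$. We can therefore fix $0<\beta\le\vartheta_*$ such that
\begin{equation}\label{eq:beta1}
\btheta_p\cdot\bmu\le\Theta-\beta,\qquad\bmu\in\cM\setminus\cM_0,
\end{equation}
and
\begin{equation}\label{eq:beta2}
\max_{\ell\mid c_1\cdots c_m}|\btheta_\ell\cdot(\blambda-\bmu)|\ge\beta,\qquad\blambda,\bmu\in\cM,\quad\blambda\ne\bmu.
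\end{equation}
None of these quantities depends on $\delta$, and we now choose
\[
\delta=\frac\beta{4E},\qquad\text{where}\quad E=dg\,\#\cM+1.
\]

Let $\cS$ consist of the archimedean places of $\K$ and the places dividing $c_1\cdots c_m$. Given $t\in\cT_N$, for $\bmu\in\cM_0$ we put
\[
x_\bmu=AWQ\,a_\bmu S_{\bmu,t}.
\]
By~\eqref{eq:Lambda} we have $x_\bmu=u_\bmu y_\bmu$, where
\[
u_\bmu=\prod_{i=1}^mc_i^{(d-\mu_i)K_i}\qquad\text{and}\qquad y_\bmu=Aa_\bmu\Lambda_{\bmu,t}.
\]
By Lemma~\ref{lem:nonzero}, $y_\bmu$ is a nonzero algebraic integer with $\Nm y_\bmu\ll N^{dg\delta}$. Hence~\eqref{eq:Liouville} gives
\begin{equation}\label{eq:y}
N^{-dg\delta}\ll\|y_\bmu\|_v\le1
\end{equation}
for every finite place $v$. Since $u_\bmu$ is a unit outside $\cS$, the product formula yields
\[
\prod_{v\in\cS}\|x_\bmu\|_v=\prod_{v\in\cS}\|y_\bmu\|_v\le|\Nm y_\bmu|\ll N^{dg\delta}.
\]
All conjugates of $x_\bmu$ are $O(N^{2dm})$. So Lemma~\ref{lem:Evertse}, with $\varepsilon=\delta/(2dm)$, shows that
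\begin{equation}\label{eq:no cancel}
\left\|\sum_{\bmu\in\cN}x_\bmu\right\|_w\gg N^{-E\delta}\max_{\bmu\in\cN}\|x_\bmu\|_w,\qquad w\in\cS,
\end{equation}
for every nonempty $\cN\subseteq\cM_0$ such that $\sum_{\bmu\in\cN}x_\bmu$ has no vanishing nonempty subsum.

\subsection{Excluding vanishing subsums}

We show that for large $N$ no nonempty subsum of $\sum_{\bmu\in\cM_0}x_\bmu$ vanishes.

Otherwise, let $\cN\subseteq\cM_0$ be a minimal nonempty set with zero sum. All $x_\bmu$ are nonzero, so $\cN$ contains two distinct elements $\blambda$ and $\bmu$. By minimality, the bound~\eqref{eq:no cancel} applies to $\cN\setminus\{\blambda\}$, and the sum over this set is $-x_\blambda$. Using also~\eqref{eq:y}, for every finite place $w\in\cS$ we obtain
\[
\|u_\blambda\|_w\ge\|x_\blambda\|_w\gg N^{-E\delta}\|x_\bmu\|_w\gg N^{-2E\delta}\|u_\bmu\|_w.
\]
The same holds with $\blambda$ and $\bmu$ interchanged. Since $2E\delta=\beta/2$ and the local degrees are at least $1$, we conclude that
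\[
N^{-\beta/2}\ll|u_\blambda/u_\bmu|_\ell\ll N^{\beta/2}
\]
for every prime $\ell\mid c_1\cdots c_m$. However, by~\eqref{eq:theta},
\[
|u_\blambda/u_\bmu|_\ell\asymp N^{\btheta_\ell\cdot(\blambda-\bmu)},
\]
and for large $N$ this contradicts~\eqref{eq:beta2}.

\subsection{Concluding the proof}

We may now apply~\eqref{eq:no cancel} with $\cN=\cM_0$ and with the place $w$ for which $\|\cdot\|_w=|\cdot|_p$. We divide both sides by $|AWQ|_p$ and use~\eqref{eq:S lower}, together with the bound $|\Lambda_{\bmu,t}|_p\gg N^{-dg\delta}$ which follows from~\eqref{eq:y}. This gives
\[
\left|\sum_{\bmu\in\cM_0}a_\bmu S_{\bmu,t}\right|_p\gg N^{-E\delta}\max_{\bmu\in\cM_0}|S_{\bmu,t}|_p\gg N^{\Theta-2E\delta}=N^{\Theta-\beta/2}.
\]
On the other hand, by Lemma~\ref{lem:padic}, the inequality~\eqref{eq:beta1} and $\beta\le\vartheta_*$, we have
\[
\left|T_t-\sum_{\bmu\in\cM_0}a_\bmu S_{\bmu,t}\right|_p\ll N^{\Theta-\beta}.
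\]
Therefore, for large $N$ and all $t\in\cT_N$,
\[
q_t\ge|T_t|_p\gg N^{\Theta-\beta/2}.
\]
Since $\Theta-\beta/2\ge\beta/2>\delta$, Lemma~\ref{lem:discr} applies with $\eta=\Theta-\beta/2$, and Theorem~\ref{thm:many} follows.

\end{document}
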